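\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Tight}{Tight}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Complements of Legendrian cables]{Contact structures on complements of Legendrian cables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez and Min showed that replacing a Legendrian link of maximal Thurston--Bennequin invariant by a sufficiently positive cable does not change the homotopy type of the space of contact structures on its complement. We give a simpler proof. Convex surface theory is applied to one contact structure at a time, and a subdivision of the parameter cube turns the outcome into a statement about families. Apart from Gray stability, the only parametric input is the Eliashberg--Mishachev theorem on $\R^3$.
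\end{abstract}

\maketitle

\section{Introduction}

Since the work of Giroux \cite{Gi91} and Honda \cite{Ho}, the usual way to classify tight contact structures on a $3$-manifold has been to cut it along convex surfaces. Doing the same for families is harder, because a surface that is convex for one member of a family need not be convex for the rest. The basic result on families is due to Eliashberg and Mishachev \cite{EM}, who treated the ball. Building on it, Fern\'andez, Mart\'inez-Aguinaga and Presas \cite{FMP} developed a microfibration method for cutting families along disks and spheres.

Fern\'andez and Min \cite{FM} carried that method over to annuli and proved a theorem on complements of cables. From it they deduced an injective $h$-principle and a recursive formula for spaces of Legendrian embeddings. In this article we give a simpler proof of the theorem. We do not repeat the deductions.

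\subsection{Main result}

Let $(M,\xi)$ be a compact tight contact $3$-manifold and $L$ a Legendrian link with null-homologous components $L^j$. Fix lists $B=(i_j)$ and $C=((p_j,q_j))$, with $i_j\in\{0,1\}$ and $p_j,q_j\in\mathbb Z$. The \emph{Legendrian cable} $L^B_C$ is formed in two steps. First, if $(p_j,q_j)\neq(0,0)$, we call $L^j$ \emph{cabled} and add $\gcd(p_j,q_j)$ ruling curves of slope $q_j/p_j$, relative to the Seifert framing, on the boundary of a standard neighborhood of $L^j$. Then we erase each $L^j$ with $i_j=0$. It is understood that only cabled components are erased. The cable is \emph{sufficiently positive} if $p_j\ne0$ and $q_j/p_j>\tb(L^j)+1$ for every cabled component.

Write $C(L)$ for the complement of an open standard neighborhood of $L$. Let $\CC(C(L),\xi)$ be the space of contact structures on $C(L)$ that agree with $\xi$ near the boundary and are isotopic to $\xi$ relative to it.

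\begin{theorem}[{Fern\'andez--Min \cite[Theorem 1.3]{FM}}]\label{thm:main}
Suppose that $L$ maximizes $\sum_j\tb(L^j)$ in its link type and that $L^B_C$ is sufficiently positive. Then $\CC(C(L),\xi)$ and $\CC(C(L^B_C),\xi)$ are homotopy equivalent.
\end{theorem}

\begin{remark}
The maximality hypothesis holds in particular when each component is maximal in its own knot type. The slope condition follows from the condition $q_j/p_j>\overline{\tb}+1$ of \cite{FM}, where $\overline{\tb}$ is the maximum for the knot type of $L^j$. The convention on erased components is necessary. For the $\tb=-1$ unknot in $S^3$ the space is contractible (Proposition~\ref{prop:torus}), while for the empty link it is equivalent to $S^2$ by \cite{EM}.
\end{remark}

The proof in \cite{FM} passes through spaces of embedded annuli. It uses the microfibration method, Colin's isotopy discretization, a case analysis of bypasses, the theorems of \cite{FMP} on handlebodies and on Legendrian circle bundles, and the computation of $\overline{\tb}$ for cables in \cite{CEM}. We use none of these.

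Our argument rests on the fact that a product neighborhood of a surface has room for many disjoint copies of it. Over a small cube of parameters, ordinary convex surface theory makes a family standard near any one copy. If neighboring cubes use different copies, these deformations do not interfere, and what remains to be corrected lies between two copies. This gives a cutting theorem (Theorem~\ref{thm:cut}), which we apply twice. Between two disks there is a ball, so \cite{EM} lets us cut along disks, and this settles the solid torus. Between two annuli there is a solid torus, so we can then cut along annuli.

Several ideas are borrowed. Cutting the cable complement along ruled annuli is the plan of \cite{FM}, and Proposition~\ref{prop:torus} was first proved in \cite{FMP}. Giving different regions of a parameter space different levels of a product is a device from Hatcher's work on diffeomorphism groups \cite{Ha}, and the induction over faces is the usual Mayer--Vietoris argument for weak equivalences. Lemma~\ref{lem:flex} is a relative form of Giroux flexibility, proved by Giroux's method \cite{Gi91,Gi00}. The comparison of annuli in Proposition~\ref{prop:annulus} follows an argument of Giroux and Massot \cite{GM}, and Lemma~\ref{lem:twist} is the slope estimate behind \cite{EH05,CEM}.

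\subsection{Notation and conventions}

Contact structures are positive and cooriented. If $M$ has boundary, we replace it by its interior. As in \cite{FM}, homotopy equivalence and contractibility are meant in the weak sense.

Let $O\subset M$ be open. The \emph{support} of a contact structure $\eta$ on $O$ is the closure of $\{\eta\ne\xi\}$. We write $\Tight(O)$ for the space of tight contact structures on $O$ with compact support, and $\CC(O)$ for the path component of $\xi$. These structures are extended by $\xi$ when convenient. By Gray stability, compactly supported deformations preserve tightness, and each $\eta\in\CC(O)$ is isotopic to $\xi$ on $M$.

Families are $C^\infty$-continuous, with supports in a common compact set.\footnote{This does not affect weak homotopy types. A compact family that agrees with $\xi$ to infinite order along a boundary can be linearly interpolated to $\xi$ in a thin collar.} To show that an inclusion $\RR\subset\TT$ is an equivalence, we take a family in $\TT$ over a cube, with boundary in $\RR$, and deform it into $\RR$ keeping the boundary in $\RR$.

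On a solid torus with longitude $\lambda$ and meridian $\mu$, the class $a\lambda+b\mu$ has slope $b/a$, and the twisting of a Legendrian core is measured against $\lambda$.

\subsection*{Outline}
Section~\ref{sec:convex} proves the cutting theorem and applies it to disks and annuli. Section~\ref{sec:cables} checks its hypotheses for cables and proves Theorem~\ref{thm:main}.

\section{Convex surfaces}\label{sec:convex}

We collect the results to be quoted in Section~\ref{sub:basics}. Sections~\ref{sub:slabs} and~\ref{sub:cut} contain the cutting theorem, and Sections~\ref{sub:tori} and~\ref{sub:annuli} its two applications.

\subsection{Convex surface basics}\label{sub:basics}

Our local model, for $n\ge1$, is the contact form
\begin{equation}\label{eq:model}
\cos n\theta\,ds+\sin n\theta\,dt,\qquad (s,t)\in\R^2,\quad \theta\in\R/2\pi\mathbb Z.
\end{equation}
The $\theta$-circles, called \emph{fibers}, are Legendrian with twisting $-n$ relative to the product framing. A planar vector field $a\partial_s+b\partial_t$ lifts to the contact vector field with Hamiltonian $a\cos n\theta+b\sin n\theta$. An outward field along the boundary of a disk $D\subset\R^2$ turns once. Its lift therefore shows that $\partial D\times S^1$ is convex with two dividing curves, each of class $F-n\mu$, where $F$ is the class of a fiber.

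The following facts concern a single tight contact structure. Surfaces are compact, with empty or Legendrian boundary.

\begin{theorem}\label{thm:basics}\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite[Proposition 3.1]{Ho}} Suppose that near its boundary a surface is a level of $t$ in the model \eqref{eq:model}, bounded by fibers. After a $C^\infty$-small perturbation away from the boundary, it is transverse to a contact vector field equal to $\partial_t$ near the boundary.
\item[(b)] \textup{(Giroux's criterion; see \cite[Remark 3.2]{EH01})} On a convex disk, annulus or torus, no closed dividing curve bounds a disk.
\item[(c)] \textup{(Kanda; see \cite[Theorems 3.3 and 3.4]{EH01})} Let $c$ be a simple closed curve on a convex surface, transverse to the dividing set $\Gamma$. If every component of its complement meets $\Gamma$, a small isotopy of the surface makes $c$ Legendrian. Conversely, a torus containing a Legendrian curve $c$ of non-positive twisting is made convex by a small isotopy fixing $c$. In both cases $\tw(c)=-\frac12|c\cap\Gamma|$ relative to the surface.
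\item[(d)] \textup{\cite[Proposition 4.16]{Ho}, \cite[Lemma 3.16]{EH01}} If a solid torus has convex boundary of dividing slope $r$, then $r\neq\infty$, and it contains boundary-parallel convex tori of every rational slope at most $r$. By \textup{(c)}, it contains a Legendrian core with twisting $\lfloor r\rfloor$.
\end{enumerate}
\end{theorem}

Every tight contact structure on $\R^3$ is contactomorphic to the standard one \cite{El}. So \cite[Theorem 1.1]{EM} can be stated as follows.

\begin{theorem}[Eliashberg--Mishachev]\label{thm:EM}
If $O$ is diffeomorphic to $\R^3$, then $\Tight(O)$ is contractible.
\end{theorem}

The next observation lets us ignore the sizes of neighborhoods.

\begin{lemma}\label{lem:shrink}
Let $Z\subset Z'$ be closed in $O$. Let $\phi_\tau$ be a contact flow on $(O,\xi)$ that maps each of them into itself for $\tau\geq0$, and suppose that $\phi_\tau(Z')$ eventually misses every compact subset of $O\setminus Z$. Then pulling back by $\phi_\tau$ deforms any family supported off $Z$, through such families, to one supported off $Z'$. Members supported off $Z'$ remain so. In particular $\CC(O\setminus Z')\simeq\CC(O\setminus Z)$.
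\end{lemma}

\begin{proof}
The support of $\phi_\tau^*\eta$ is the preimage under $\phi_\tau$ of the support of $\eta$.
\end{proof}

A standard neighborhood of $L$ is contracted onto $L$ by the fiberwise dilation of $J^1S^1$, which extends to $M$ by cutting off its Hamiltonian. Hence $\CC(C(L),\xi)\simeq\CC(M\setminus L)$.

\subsection{Slabs}\label{sub:slabs}

\begin{definition}
Let $\Sigma$ be a compact connected surface with nonempty boundary. A \emph{slab} for $O$ is an embedded product $\Sigma\times[-2,2]\subset M$ such that
\begin{itemize}
\item its intersection with $O$ is $\inte\Sigma\times[-2,2]$;
\item on it $\xi=\ker(\beta+u\,dt)$, for a $1$-form $\beta$ and a function $u$ on $\Sigma$;
\item near $\partial\Sigma$ this form is \eqref{eq:model}, and the boundary circles are fibers.
\end{itemize}
We put $\Sigma_c=\Sigma\times\{c\}$ and $\Gamma=u^{-1}(0)$, and call $S=\Sigma\times[-1,1]$ the \emph{middle} of the slab.
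\end{definition}

By a \emph{graph} we mean the graph of a function $\Sigma\to(-1,1)$ that equals a constant near $\partial\Sigma$. We identify it with $\Sigma$. Given $\eta\in\Tight(O)$, call a graph \emph{convex} if it is transverse to an $\eta$-contact vector field equal to $\partial_t$ near its boundary. By Theorem~\ref{thm:basics}(a), each $\Sigma_c$ with $|c|<1$ is approximated by convex graphs that agree with it near the boundary. Isotopies of dividing sets will always be fixed near $\partial\Sigma$.

For a $1$-form $\gamma$ and a function $v$ on $\Sigma$, set
\[
\Omega(\gamma,v)=v\,d\gamma+\gamma\wedge dv.
\]
Define $\eta$ by a form equal to $\beta+u\,dt$ near $\partial\Sigma\times[-2,2]$, and let $\gamma$ be its restriction to a graph. In terms of Hamiltonians, the graph is convex if and only if $\Omega(\gamma,v)>0$ for some $v$ equal to $u$ near $\partial\Sigma$, and its dividing set is then $v^{-1}(0)$. The same $v$ serves for all nearby members of a family.

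\begin{lemma}\label{lem:flex}
Let $\eta\in\Tight(O)$, and suppose that every convex graph has dividing set isotopic to $\Gamma$. Let $J\subset(-1,1)$ be an open interval and $c\in J$. Then a deformation compactly supported in $\inte\Sigma\times J$ makes $\eta$ equal to $\xi$ near $\Sigma_c$. If $\eta=\eta_{k_0}$ belongs to a family $\eta_k$, this can be done continuously for all $k$ near $k_0$.
\end{lemma}

\begin{proof}
After an isotopy supported in $\inte\Sigma\times J$, the level $\Sigma_c$ is convex with dividing set $\Gamma$. Write $\eta=\ker(\beta_t+w_t\,dt)$. The contact condition is
\begin{equation}\label{eq:contact}
\Omega(\beta_t,w_t)>\beta_t\wedge\dot\beta_t .
\end{equation}
Choose $v$ with $\Omega(\beta_c,v)>0$ and zero set $\Gamma$. The function $g=u/v$ is smooth and positive, and $\Omega(g\beta_c,gv)=g^2\Omega(\beta_c,v)$. So after rescaling the form and shrinking $J$, we have $\Omega(\beta_t,u)>0$ for all $t\in J$.

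Let $\chi(t)\in[0,1]$ be compactly supported in $J$ and equal to $1$ near $c$. Put $\beta^\tau_t=\beta_t+\tau\chi(\beta-\beta_t)$ for $\tau\in[0,1]$. By linearity, $\Omega(\beta_t^\tau,u)>0$ on $J$. Take a cutoff $\kappa\in[0,1]$, compactly supported in $\inte\Sigma\times J$ and equal to $1$ wherever $\beta^1_t\neq\beta_t$. We choose it to be a function of $(s,t)$ in a collar of $\partial\Sigma$ where the form is \eqref{eq:model}, and of $t$ alone outside this collar. Since $\beta\wedge ds=0$ in the collar, $\Omega(\beta^\tau_t,\kappa u)=\kappa\,\Omega(\beta^\tau_t,u)$. Therefore
\[
\beta^\tau_t+(w_t+\Lambda\kappa u)\,dt
\]
satisfies \eqref{eq:contact} for $\tau=0$ and every constant $\Lambda\ge0$, and for every $\tau$ once $\Lambda$ is large. First raise $\Lambda$ from $0$, and then raise $\tau$ to $1$. Now $\beta^1_t=\beta$ for $t$ near $c$. As \eqref{eq:contact} is affine in $w_t$ and does not involve $\dot w_t$, we can interpolate the coefficient of $dt$ to $u$ there, using a cutoff in $t$. This proves the first statement.

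For the second, represent this deformation by forms $\gamma_\tau$ and the family by forms $\alpha_k$, all of unit length in some metric. For $k$ near $k_0$ the forms
\[
\gamma_\tau+(1-\tau\chi)(\alpha_k-\alpha_{k_0})
\]
are close to $\gamma_\tau$, hence contact. They start at $\alpha_k$, agree with it outside a compact subset of $\inte\Sigma\times J$, and end at $\gamma_1$ near $\Sigma_c$.
\end{proof}

\subsection{The cutting theorem}\label{sub:cut}

\begin{theorem}\label{thm:cut}
Fix a slab for $O$ with middle $S$, and let $\TT$ be a union of path components of $\Tight(O)$. Assume that
\begin{enumerate}
\item[(H1)] for each $\eta\in\TT$, every convex graph has dividing set isotopic to $\Gamma$;
\item[(H2)] $\Tight(\inte\Sigma\times(a,b))$ is contractible whenever $-1<a<b<1$.
\end{enumerate}
Then the inclusion of $\RR=\{\eta\in\TT:\eta=\xi\text{ near }S\}$ into $\TT$ is a homotopy equivalence.
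\end{theorem}

Note that $\RR$ is a union of path components of $\Tight(O\setminus S)$.

\begin{proof}
For a finite nonempty set $\sigma\subset(-1,1)$, let $\RR_\sigma$ consist of the $\eta\in\TT$ that equal $\xi$ near $\Sigma_c$ for every $c\in\sigma$.

\smallskip\noindent\emph{Step 1: each inclusion $\RR\subset\RR_\sigma$ is an equivalence.}
Take a family in $\RR_\sigma$ over a cube, with boundary in $\RR$. Between consecutive levels $a<b$ of $\sigma$ it restricts to a family in $\Tight(\inte\Sigma\times(a,b))$, equal to $\xi$ over the boundary of the cube. By (H2) we can deform these restrictions to $\xi$ relative to that boundary. The family then equals $\xi$ near $Z=\Sigma\times[\min\sigma,\max\sigma]$.

Let $\rho(t)$ be compactly supported in $(-2,2)$ and equal to $\min\sigma-t$ on $[-1,1]$. The contact vector field with Hamiltonian $\rho u$ is $\rho\,\partial_t+\rho'W$, where $W$ is the field on $\Sigma$ with $\iota_W\Omega(\beta,u)=u\beta$. Near $\partial\Sigma$ the field $W$ is tangent to the fibers. So extension by zero gives a complete contact vector field on $O$, whose flow moves the levels according to $\rho\,\partial_t$. Lemma~\ref{lem:shrink}, applied to $Z\cap O\subset S\cap O$, now deforms the family into $\RR$ within $\RR_\sigma$, keeping the boundary in $\RR$.

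\smallskip\noindent\emph{Step 2: one level for each small cube.}
Let $\eta_k$, $k\in K=[0,1]^d$, be a family in $\TT$ with boundary in $\RR$. After reparametrizing, $\eta_k\in\RR$ for all $k$ near $\partial K$. For each \emph{color} $\epsilon\in\{0,1\}^d$ choose an open interval $J_\epsilon\subset(-1,1)$ and a level $c_\epsilon\in J_\epsilon$, with the intervals pairwise disjoint. Subdivide $K$ into equal cubes and color each by the parities of its position in the grid. Let $Q^+$ be the open cube concentric with $Q$ and twice as wide. The cubes $Q^+$ of a given color are pairwise disjoint.

By compactness, a fine subdivision has two properties. Over the cubes that meet $\partial K$, the family lies in $\RR$. For every other cube $Q$, of color $\epsilon$, Lemma~\ref{lem:flex} for $(J_\epsilon,c_\epsilon)$ gives a deformation defined over all of $Q^+$. Run this deformation up to a time depending on $k$, equal to $1$ on $Q$ and compactly supported in $Q^+$. Cubes of one color affect disjoint sets of parameters, and cubes of different colors affect disjoint parts of the slab. So all these deformations can be run at once, and they are constant over $\partial K$. Afterwards, over every cube of color $\epsilon$, the family equals $\xi$ near $\Sigma_{c_\epsilon}$.

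\smallskip\noindent\emph{Step 3: induction over faces.}
For a face $E$ of the subdivision, of any dimension, let $\sigma(E)$ be the set of levels $c_\epsilon$ of the cubes containing $E$. Over $E$ the family lies in $\RR_{\sigma(E)}$, and $\RR_{\sigma(E')}\subset\RR_{\sigma(E)}$ whenever $E'\subset E$. By induction on $\dim E$ we build a homotopy that, over each $E$, stays in $\RR_{\sigma(E)}$ and ends in $\RR$. Over $\partial K$ we take it constant. For any other face it is already defined on the disk $E\times\{0\}\cup\partial E\times[0,1]$, which it sends to $\RR_{\sigma(E)}$ with boundary in $\RR$. By Step 1 this disk deforms into $\RR$ relative to its boundary, and this is the required extension over $E\times[0,1]$.
\end{proof}

\subsection{Standard solid tori}\label{sub:tori}

Call an open set $P\subset M$ a \emph{standard solid torus} if it is exhausted by compact solid tori whose boundaries are convex with two longitudinal dividing curves. For instance, the part of the model \eqref{eq:model} over any open disk is standard.

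\begin{proposition}\label{prop:torus}
If $P$ is a standard solid torus, then $\Tight(P)$ is contractible.
\end{proposition}

\begin{proof}
Any family is supported in the interior of one solid torus $V$ of the exhaustion. By Giroux flexibility \cite[Theorem 3.1]{EH01} we can move $\partial V$ slightly so that it is ruled by meridians. Near $\partial V=\{s=0\}$ the structure is then \eqref{eq:model}, with $n=1$, meridional fibers and $t$ periodic. It suffices to show that $\Tight(\inte V)$ is contractible.

Take a meridian disk equal to $\{t=0\}$ near its boundary and apply Theorem~\ref{thm:basics}(a). Flowing along the contact vector field and rescaling $(s,t)$ gives a slab for $\inte V$. We use Theorem~\ref{thm:cut} with $\TT=\Tight(\inte V)$. The dividing set of a convex graph has two endpoints and no closed components, so it is a single arc, and (H1) holds. Theorem~\ref{thm:EM} gives (H2). Finally, $\inte V\setminus S$ is an open ball, so $\RR$ is contractible by Theorem~\ref{thm:EM} again.
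\end{proof}

\subsection{Standard annuli}\label{sub:annuli}

Call a slab \emph{annular} if $\Sigma=[0,\ell]\times S^1$ and its contact form is \eqref{eq:model} throughout. Knots isotopic to a fiber within the slab are given the product framing.

\begin{proposition}\label{prop:annulus}
Fix an annular slab for $O$ with $n\geq2$. Suppose that, for every $\eta\in\CC(O)$, each $\eta$-Legendrian knot isotopic to a fiber within the slab has twisting at most $-n$. Then $\CC(O\setminus S)\hookrightarrow\CC(O)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:cut} for $\TT=\CC(O)$. It then follows that $\RR$ is connected, hence equal to $\CC(O\setminus S)$. Proposition~\ref{prop:torus} gives (H2).

For (H1), let $A$ be a convex graph for $\eta\in\CC(O)$. Its dividing set has $2n$ endpoints on each boundary circle. If an arc returned to the circle where it starts, some core circle of $A$ would cross the dividing set fewer than $2n$ times, and Theorem~\ref{thm:basics}(c) would contradict the twisting bound. By Theorem~\ref{thm:basics}(b), the dividing set therefore consists of $2n$ arcs running from $s=0$ to $s=\ell$. Let $2\pi h(A)$ be the integral of $d\theta$ over their union. The dividing set is isotopic to $\Gamma$ exactly when $h(A)=0$.

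Suppose that $A$ lies below another convex graph $A'$. The region between them is a solid torus $V$. Round its corners in the $(s,t)$-plane, within the region where $\eta=\xi$. The outward contact vector fields along $A$ and $A'$ join up with the lift of an outward planar field along the sides, so $\partial V$ is convex. If $h(A)=h(A')=0$, its dividing set has class $2(F-n\mu)$, as in the model. In general the two annuli add $\pm(h(A')-h(A))F$, so the class is
\[
2(eF-n\mu),\qquad 2e=2\pm(h(A')-h(A)).
\]
Here $e$ is an integer, since a convex torus has an even number of dividing curves. By Theorem~\ref{thm:basics}(d), $e\ne0$ and $V$ contains a Legendrian core with twisting $\lfloor-n/e\rfloor$. This exceeds $-n$ if $e<0$, and also if $e\ge2$, because $n\ge2$. Hence $e=1$ and $h(A)=h(A')$.

Any two convex graphs lie below a third, so $h$ depends only on $\eta$. It is constant along paths, because a convex graph stays convex with the same dividing set for nearby parameters. It vanishes for $\xi$, and so it vanishes on $\CC(O)$.
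\end{proof}

\section{Legendrian cables}\label{sec:cables}

We first choose coordinates in which the cable consists of fibers and bound the twisting of such curves. Then we prove Theorem~\ref{thm:main}.

\subsection{Cabling Legendrian knots}

Fix a cabled component $L^j$ and omit the index $j$ from the quantities attached to it. Write $(p_j,q_j)=\pm m(p,q)$ with $p,m>0$ and $p,q$ coprime. Put $n=q-p\tb(L^j)$. Relative to the contact longitude $\lambda$, the cable has class $p\lambda+n\mu$, and sufficient positivity says that
\[
n>p\ge1.
\]

Identify a neighborhood of $L^j$ with a neighborhood of the zero section in $(J^1S^1,\ker(dz-y\,d\vartheta))$. By dilation, this neighborhood may be taken as large as we need. Away from $L^j$ define $t\in\R$ and angles $\psi,x$ by
\[
z=pe^{t/p}\sin\psi,\qquad y=-ne^{t/p}\cos\psi,\qquad x=p\psi+n\vartheta .
\]
Then
\[
dz-y\,d\vartheta=e^{t/p}(\cos\psi\,dx+\sin\psi\,dt).
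\]
The sets $N(c)=L^j\cup\{t\le c\}$ are standard neighborhoods of $L^j$, and the flow of $-\partial_t$ is the dilation. The map $\Pi=(x,t)$ is a fibration over $S^1\times\R$ whose fibers are the ruling curves of class $p\lambda+n\mu$ on the tori $\partial N(c)$. Over an arc of the $x$-circle we can write $\psi=n\theta$, which gives the model \eqref{eq:model} with $s=x$. Up to Legendrian isotopy, the cable of $L^j$ consists of the fibers over $m$ points $(x_a,0)$. We put $U=N(3)$, and take these neighborhoods disjoint from each other and from the uncabled components.

\begin{lemma}\label{lem:twist}
Let $\eta$ be a tight contact structure on $U$, and let $V\subset\inte U$ be a solid torus isotopic in $U$ to $N(0)$. Let $F\subset\partial V$ be an $\eta$-Legendrian curve of class $p\lambda+n\mu$, with twisting measured against $\partial V$.
\begin{enumerate}
\item[(i)] If $\tw(F)\geq-n$, then $U$ contains an $\eta$-Legendrian core with twisting at least $0$.
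\item[(ii)] If $\tw(F)>-n$, then $U$ contains an $\eta$-Legendrian core with twisting at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stabilize $F$, moving $V$ with it, until its twisting is $-n$ in case (i) and $-n+1$ in case (ii). By Theorem~\ref{thm:basics}(c) we can make $\partial V$ convex. Its dividing slope $b/a$, with $a\geq1$, satisfies $|na-pb|\le-\tw(F)$. If $b<0$, then $na-pb>n$. If $b<a$, then
\[
na-pb\geq na-p(a-1)=n+(n-p)(a-1)\geq n.
\]
So $b/a\ge0$ in case (i) and $b/a\geq1$ in case (ii). Now apply Theorem~\ref{thm:basics}(d).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For each cabled component choose disjoint closed arcs $I_1,\dots,I_m\subset S^1$ centered at the points $x_a$. Let $Z_0$ be the union of
\begin{itemize}
\item the solid tori $\Pi^{-1}(I_a\times[-2,2])$, for all cabled components;
\item the neighborhood $N(-3)$ of each cabled component with $i_j=1$;
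\item a small standard neighborhood of each uncabled component.
\end{itemize}
Dilations contract $Z_0$ onto $L^B_C$; on the first kind of piece we dilate the $(x,t)$-plane about $(x_a,0)$. By Lemma~\ref{lem:shrink}, $\CC(M\setminus Z_0)\simeq\CC(C(L^B_C),\xi)$.

For each closed gap $G\subset S^1$ between consecutive arcs, $\Pi^{-1}(G\times[-2,2])$ is an annular slab for $M\setminus Z_0$. When $i_j=1$ we also use $\Pi^{-1}(I_1\times[-3,-2])$. It becomes an annular slab after exchanging $x$ with $t$, replacing $\theta$ by $\pi/(2n)-\theta$, and translating and rescaling the plane. All these slabs are disjoint in $M\setminus Z_0$, and all have $n\geq2$.

We claim that they satisfy the twisting bound of Proposition~\ref{prop:annulus}. Suppose that, for some $\eta\in\CC(M\setminus Z_0)$, a slab near $L^j$ contains a Legendrian knot isotopic to a fiber with twisting greater than $-n$. By isotopy extension within the slab, this knot lies on a torus as in Lemma~\ref{lem:twist}, whose framing is the product framing. Part (ii) of that lemma gives an $\eta$-Legendrian core of $U$ with $\tb>\tb(L^j)$. Near any other cabled component $L^{j'}$, the curves of its cable are still Legendrian for $\eta$, with the same twisting. So part (i) gives a core with $\tb\geq\tb(L^{j'})$. The uncabled components are $\eta$-Legendrian with unchanged $\tb$. Together these knots form a link of the same type as $L$ with larger total $\tb$. Since $\eta$ is isotopic to $\xi$, this contradicts maximality and proves the claim.

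Let $Z_1$ be the union of $Z_0$ and the middles of the slabs. The twisting bound persists when $Z_0$ is enlarged, so Proposition~\ref{prop:annulus}, applied to one slab after another, gives
\[
\CC(M\setminus Z_1)\simeq\CC(M\setminus Z_0).
\]

Near a cabled component $L^j$, the set $Z_1$ contains $\{|t|\le1\}$, so $P_j=N(0)\setminus Z_1$ is a component of $M\setminus Z_1$. It is a standard solid torus. Indeed, if $i_j=1$, it is the part of the model \eqref{eq:model} over an open disk. If $i_j=0$, it is exhausted by solid tori $L^j\cup\{t\le f(x)\}$ with $f$ smooth. Their boundaries are transverse to $\partial_t$ and are divided by the two longitudes $\sin\psi=0$. In both cases $\CC(P_j)$ is contractible, by Proposition~\ref{prop:torus}.

Finally let $Z_2=Z_1\cup\bigcup_jP_j$. Near a cabled component this set is $N(1)\cup\bigcup_a\Pi^{-1}(I_a\times[1,2])$, which the flow of $-\partial_t$ maps into itself and contracts onto $L^j$. So $\CC(M\setminus Z_2)\simeq\CC(C(L),\xi)$ by Lemma~\ref{lem:shrink}. Altogether,
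\[
\CC(C(L^B_C),\xi)\simeq\CC(M\setminus Z_1)=\CC(M\setminus Z_2)\times\prod_j\CC(P_j)\simeq\CC(C(L),\xi).
\]
This proves the theorem. \qed

\end{document}
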